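\documentclass[conference,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,nicefrac}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}_{\geq 0}^{\infty}}
\newcommand{\IE}{\mathbb{I\hspace{-.1ex}E}}
\newcommand{\Zero}{\mathbb{O}}
\newcommand{\zero}{\boldsymbol{0}}
\newcommand{\cls}[2]{\Lbag #1,\, #2 \Rbag}
\newcommand{\eval}[1]{\llbracket #1 \rrbracket}
\newcommand{\WP}{\mathsf{wp}}
\newcommand{\IWP}{\widetilde{\mathsf{wp}}}
\newcommand{\SKIP}{\mathtt{skip}}
\newcommand{\ASSIGN}[2]{#1 \mathrel{:=} #2}
\newcommand{\ITE}[3]{\mathtt{if}\,(#1)\,\{#2\}\,\mathtt{else}\,\{#3\}}
\newcommand{\WHILE}[2]{\mathtt{while}\,(#1)\,\{#2\}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

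\begin{document}

\title{A Short Proof that Mixed--Sign Weakest Pre--Expectations are Well--Defined}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kaminski and Katoen's theorem that their weakest pre--expectation semantics for \emph{mixed--sign unbounded} random variables is defined for every while--loop and every post--expectation.
The proof rests on two observations.
Every series in the semantic domain converges, and the transformer is additive, which makes the iterates of a loop the partial sums of a series.
We need no order on the domain, no fixed point theorem, and no fact about the calculus for non--negative expectations.
Additivity also leads to short proofs of soundness and monotonicity.
\end{abstract}

\section{Introduction}
\noindent
A probabilistic program turns an initial state into a sub--distribution over final states.
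Weakest pre--expectation ($\WP$) calculi~\cite{kozen85,mciver} determine the expected value of a random variable $f$ under that sub--distribution by recursion on the program text.
For $f \geq 0$, the finite unrollings of a loop yield an increasing sequence, whose limit is the semantics of the loop.
If $f$ takes both signs, this sequence may oscillate forever.

Kaminski and Katoen~\cite{kk} solve this problem by pairing $f$ with a \emph{witness} $g \geq |f|$ and ignoring $f$ wherever the witness is infinite.
Their transformer $\IWP$ acts on the resulting classes $\cls{f}{g}$.
Their main result~\cite[Theorem~3]{kk} is that the limit defining $\IWP$ of a loop \emph{always} exists, even though their order on the classes has no least element and so does not support Kleene's fixed point theorem.

Their proof is a reduction to the non--negative calculus.
It writes the $n$-th iterate of a loop as
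\begin{align*}
  \cls{\Phi^n_{|f|+f}(\zero) - \Phi^n_{|f|}(\zero)}{\Phi^n_{g}(\zero)}~,
\end{align*}
where $\Phi_h$ is the standard loop functional for post--expectation $h$.
This identity takes a double induction, on the nesting depth of loops and on $n$, which is indicated but not written out in~\cite{kk} and in which both terms of the difference can be infinite.
The three sequences are then controlled by Kleene's theorem for $\WP$ together with monotonicity and linearity of $\WP$.
The calculus is also treated in~\cite{thesis}, and later works name its technical overhead as a reason to keep to non--negative expectations~\cite{hark,batz21}.

We argue directly on the classes $\cls{f}{g}$.
An arbitrary \emph{sequence} of them need not converge, but an arbitrary \emph{series} does.
It therefore suffices to know that each iterate of a loop arises from its predecessor by adding something, no matter what.
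This follows from additivity of the transformer of the loop body, and additivity is in turn inherited by the loop.
The whole proof consists of Lemma~\ref{lem:series} and one structural induction (Theorem~\ref{thm:main}).
It does not decompose $f$ and does not mention $\WP$.

The ingredients have a history.
That absolute convergence is what makes the limit exist is the guiding idea of~\cite{kk}, where a textbook proof that absolutely convergent series converge is transferred to $\WP$--iterates.
Reading programs as linear operators and loops as infinite sums goes back to Kozen~\cite{kozen81,kozen85}, and infinite sums take the place of order in the partially additive semantics of Manes and Arbib~\cite{manes}.
Kozen's forward semantics and the recent signed semantics of Yang \emph{et al.}~\cite{yang} act on signed measures of finite total variation, so that infinite witnesses do not arise there.
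Batz \emph{et al.}~\cite{weighted} develop $\WP$--calculi over naturally ordered modules, assuming completeness and continuity in order to apply Kleene's theorem.
Our contribution is to notice that all series converge in the domain of~\cite{kk}, so that \emph{finite} additivity is a sufficient induction hypothesis.
No transformer ever has to be interchanged with a limit.

\paragraph*{Organization of the paper}
Section~\ref{sec:language} fixes the programming language.
Section~\ref{sec:domain} recalls the semantic domain and shows that its series converge.
Section~\ref{sec:main} proves the main theorem.
Section~\ref{sec:properties}, on which that proof does not depend, derives soundness, monotonicity, and rules for loops.
Section~\ref{sec:conclusion} concludes.

\section{The Probabilistic Programming Language}
\label{sec:language}
\noindent
We use the language of~\cite{kk}, whose programs are generated by
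\begin{align*}
  C \quad\longrightarrow\quad & \SKIP ~~|~~ \ASSIGN{x}{E} ~~|~~ C;\, C \\
  & |~~ \ITE{\xi}{C}{C} ~~|~~ \WHILE{\xi}{C}~.
\end{align*}
A \emph{state} $\sigma \in \Sigma$ assigns a value to each variable $x$, and thereby a value $\sigma(E)$ to each expression $E$.
A \emph{probabilistic guard} $\xi$ denotes a function $\eval{\xi} \colon \Sigma \to [0,1]$, its probability of being true, and $\eval{\neg\xi} = 1 - \eval{\xi}$.
For a function $f$ on $\Sigma$, we let $f[x/E]$ be the function $\sigma \mapsto f(\sigma[x \mapsto \sigma(E)])$.
Arithmetic and comparisons of functions are pointwise, with $0 \cdot \infty = 0$, and $\zero$ is the zero function.

\section{Integrability--Witnessing Expectations}
\label{sec:domain}
\noindent
We first restate the domain of~\cite{kk} and its notion of limit, and then prove the only analytic facts that we need.

\subsection{Sums and Limits}

\begin{definition}[Integrability--Witnessing Expectations~\cite{kk}]
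Consider the pairs $(f,g)$ with $f \colon \Sigma \to \R$, $g \colon \Sigma \to [0,\infty]$, and $|f| \leq g$.
Two pairs are equivalent if they have the same witness $g$ and their first components agree wherever $g$ is finite.
The class of $(f,g)$ is written $\cls{f}{g}$, and $\IE$ is the set of all classes.
For $p \colon \Sigma \to [0,1]$, let
\begin{align*}
  \cls{f}{g} + \cls{f'}{g'} &~=~ \cls{f+f'}{g+g'}~,\\
  p \cdot \cls{f}{g} &~=~ \cls{p \cdot f}{p \cdot g}~,\\
  \cls{f}{g}[x/E] &~=~ \cls{f[x/E]}{g[x/E]}~. \tag*{$\triangle$}
\end{align*}
\end{definition}
\noindent
These operations do not depend on representatives: a value with infinite witness either is multiplied by $0$ or contributes only to a value with infinite witness.
Calculating componentwise, $(\IE,+)$ is a commutative monoid with neutral element $\Zero = \cls{\zero}{\zero}$, and both multiplication by $p$ and substitution distribute over $+$.

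\begin{definition}[Limits in $\IE$~\cite{kk}]
A sequence $\cls{f_n}{g_n}$ \emph{converges} to $\cls{f}{g} \in \IE$ if $g_n(\sigma) \to g(\sigma)$ in $[0,\infty]$ for all $\sigma$, and $f_n(\sigma) \to f(\sigma)$ for all $\sigma$ with $g(\sigma) < \infty$.
\hfill$\triangle$
\end{definition}
\noindent
If $g(\sigma) < \infty$, then $g_n(\sigma) < \infty$ for all large $n$, so the choice of representatives is again irrelevant.
The two conditions determine $g$, and they determine $f$ wherever $g$ is finite.
Limits are thus unique.

\subsection{Convergence of Series}

\begin{lemma}[Sums and Series in $\IE$]
\label{lem:series}
Let $(a_n)$ and $(b_n)$ be sequences in $\IE$.
\begin{enumerate}
\item[\textnormal{(1)}] If $a_n \to a$ and $b_n \to b$, then $a_n + b_n \to a + b$.
\item[\textnormal{(2)}] The partial sums $\sum_{k<n} a_k$ always converge in $\IE$.
\end{enumerate}
\end{lemma}
\begin{proof}
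(1) The witnesses converge since addition is continuous on $[0,\infty]$.
Where the witness of $a+b$ is finite, so are those of $a$ and $b$, and hence the first components converge there too.

(2) Let $a_k = \cls{f_k}{g_k}$ and $g = \sum_k g_k$, with values in $[0,\infty]$.
If $g(\sigma) < \infty$, then $|f_k| \leq g_k$ shows that the real series $f(\sigma) = \sum_k f_k(\sigma)$ satisfies Cauchy's criterion and that $|f(\sigma)| \leq g(\sigma)$.
In all other states put $f(\sigma) = 0$.
Then $\cls{f}{g}$ belongs to $\IE$ and is the limit.
\end{proof}

\section{Mixed--Sign Weakest Pre--Expectations}
\label{sec:main}
\noindent
We now recall the transformer and show that its recursive definition never fails.

\begin{definition}[The Transformer $\IWP$~\cite{kk}]
For a program $C$ and $a \in \IE$, the pre--expectation $\IWP[C](a)$ is given by Table~\ref{table:rules}.
The map $F_a$ in the table is the \emph{characteristic functional} of the loop with respect to $a$.
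\hfill$\triangle$
\end{definition}

\begin{table}[t]
\caption{The Rules for $\IWP$.}
\label{table:rules}
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l@{\quad}l}
\hline
$C$ & $\IWP[C](a)$\\
\hline
$\SKIP$ & $a$\\
$\ASSIGN{x}{E}$ & $a[x/E]$\\
$C_1;\, C_2$ & $\IWP[C_1]\big(\IWP[C_2](a)\big)$\\
$\ITE{\xi}{C_1}{C_2}$ & $\eval{\xi} \cdot \IWP[C_1](a) + \eval{\neg\xi} \cdot \IWP[C_2](a)$\\
$\WHILE{\xi}{C'}$ & $\lim_{n \to \infty} F_a^n(\Zero)$\\
\hline
\multicolumn{2}{c}{$F_a(X) ~=~ \eval{\neg\xi} \cdot a + \eval{\xi} \cdot \IWP[C'](X)$}\\
\hline
\end{tabular}
\end{table}

\noindent
Call a map $T \colon \IE \to \IE$ \emph{additive} if $T(a+b) = T(a) + T(b)$ for all $a, b \in \IE$.
The following is \cite[Theorem~3]{kk}, strengthened by additivity.

\begin{theorem}[Well--Definedness and Additivity of $\IWP$]
\label{thm:main}
For every program $C$, the transformer $\IWP[C]$ is defined on all of $\IE$ and is additive.
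In particular, for every guard $\xi$, every program $C'$, and every $a \in \IE$, the limit
\begin{align*}
  \IWP[\WHILE{\xi}{C'}](a) ~=~ \lim_{n \to \infty} F_a^n(\Zero)
\end{align*}
exists.
\end{theorem}
\noindent
The idea is to use a single identity twice, once for the existence of the limit and once for its additivity.

\begin{proof}
We use induction on the structure of $C$.
The identity map and substitutions are additive, and so are compositions, sums, and guard multiples of additive maps.
This settles every case except $C = \WHILE{\xi}{C'}$.

In that case, $\IWP[C']$ is total and additive by the induction hypothesis.
So each $F_a$ is total, and $F_{a+b}(X+Y) = F_a(X) + F_b(Y)$ for all $a,b,X,Y \in \IE$.
Applying this $n$ times gives
\begin{align}
  \label{eq:key}
  F_{a+b}^n(X+Y) ~=~ F_a^n(X) + F_b^n(Y)~.
\end{align}

\emph{Existence.}
For $b = X = \Zero$ and $Y = F_a(\Zero)$, this reads
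\begin{align*}
  F_a^{n+1}(\Zero) ~=~ F_a^n(\Zero) + F_{\Zero}^n\big(F_a(\Zero)\big)~.
\end{align*}
Hence $F_a^n(\Zero) = \sum_{k<n} F_{\Zero}^k(F_a(\Zero))$, which converges by Lemma~\ref{lem:series}\,(2).

\emph{Additivity.}
For $X = Y = \Zero$, Equation~\eqref{eq:key} reads $F_{a+b}^n(\Zero) = F_a^n(\Zero) + F_b^n(\Zero)$.
Letting $n \to \infty$, Lemma~\ref{lem:series}\,(1) yields $\IWP[C](a+b) = \IWP[C](a) + \IWP[C](b)$.
\end{proof}

\noindent
The $k$-th summand accounts for the runs that leave the loop after exactly $k$ executions of its body, as the next example illustrates.

\begin{example}[Alternating Geometric Series]
Consider $\WHILE{\nicefrac{1}{2}}{\ASSIGN{x}{x+1}}$ over the integers and $a = \cls{(-c)^x}{c^x}$ for a constant $c > 0$.
The $k$-th summand is
\begin{align*}
  2^{-(k+1)} \cdot \cls{(-c)^{x+k}}{c^{x+k}}~.
\end{align*}
For $c < 2$, the series converges to $\cls{\frac{(-c)^x}{2+c}}{\frac{c^x}{2-c}}$.
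For $c \geq 2$, the first components of the partial sums oscillate, but the witnesses tend to infinity, so the series converges to $\cls{\zero}{\infty}$.
The case $c = 2$ is the example of McIver and Morgan~\cite{mciver} that motivates~\cite{kk}.
\hfill$\triangle$
\end{example}

\begin{remark}[Other Value Spaces]
The proofs of Lemma~\ref{lem:series} and Theorem~\ref{thm:main} never look at the sign of $f$.
They apply unchanged if $f$ takes values in $\mathbb{C}$ or in any Banach space, with $|\cdot|$ read as the norm.
\hfill$\triangle$
\end{remark}

\section{Properties of the $\IWP$--Transformer}
\label{sec:properties}

\subsection{Soundness}
\noindent
Soundness is a comparison with the standard transformer $\WP$ on the set $\E$ of functions $\Sigma \to [0,\infty]$, which therefore enters at this point.
It follows the first four rules of Table~\ref{table:rules}, and $\WP[\WHILE{\xi}{C'}](h)$ is the least fixed point of
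\begin{align*}
  \Phi_h(X) ~=~ \eval{\neg\xi} \cdot h + \eval{\xi} \cdot \WP[C'](X)~.
\end{align*}
We use the following classical facts~\cite{kozen85,mciver}.
The iterates $\Phi_h^n(\zero)$ increase pointwise to this fixed point, $\WP[C]$ is monotonic and additive, and $\WP[C](h)(\sigma)$ is the expected value of $h$ after running $C$ from $\sigma$.
We write $f^+ = \max\{f,0\}$ and $f^- = \max\{-f,0\}$.

\begin{theorem}[Soundness of $\IWP$]
\label{thm:sound}
Let $\IWP[C]\cls{f}{g} = \cls{f'}{g'}$.
Then $g' = \WP[C](g)$, and whenever $g'(\sigma) < \infty$,
\begin{align*}
  f'(\sigma) ~=~ \WP[C](f^+)(\sigma) - \WP[C](f^-)(\sigma)~,
\end{align*}
where both terms on the right are finite.
\end{theorem}
\noindent
The case $g = |f|$ gives \cite[Theorem~6]{kk}.

\begin{proof}
For $s \in \{-1,0,1\}$ and $h \in \E$, let $\iota_s(h) = \cls{s \cdot h}{h}$, reading the first component as $0$ where $h$ is infinite.
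The map $\iota_s$ sends $\zero$ to $\Zero$ and commutes with sums, guard multiples, substitutions, and pointwise limits.
Both transformers are built from these operations by the same rules, so structural induction gives
\begin{align}
  \label{eq:embed}
  \IWP[C](\iota_s(h)) ~=~ \iota_s(\WP[C](h))~.
\end{align}
In the loop case, the induction hypothesis yields $F_{\iota_s(h)} \circ \iota_s = \iota_s \circ \Phi_h$, hence $F_{\iota_s(h)}^n(\Zero) = \iota_s(\Phi_h^n(\zero))$, and we pass to the limit.
Next, observe that
\begin{align}
  \label{eq:split}
  \cls{f}{g} ~=~ \iota_1(f^+) + \iota_{-1}(f^-) + \iota_0(g - |f|)~.
\end{align}
By Theorem~\ref{thm:main} and Equation~\eqref{eq:embed},
\begin{align*}
  \cls{f'}{g'} ~=~ & \iota_1\big(\WP[C](f^+)\big) + \iota_{-1}\big(\WP[C](f^-)\big)\\
  & {} + \iota_0\big(\WP[C](g - |f|)\big)~.
\end{align*}
The three witnesses add up to $\WP[C](g)$.
Where this sum is finite, each of them is finite, and comparing first components gives the formula for $f'$.
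\end{proof}

\subsection{Monotonicity}
\noindent
In the order of~\cite{kk}, $\cls{f_1}{g_1} \sqsubseteq \cls{f_2}{g_2}$ means that $g_1 \leq g_2$ and that $f_1 \leq f_2$ wherever $g_2$ is finite.
We obtain \cite[Theorem~4]{kk} without a further induction.

\begin{corollary}[Monotonicity of $\IWP$]
If $\cls{f_1}{g_1} \sqsubseteq \cls{f_2}{g_2}$, then $\IWP[C]\cls{f_1}{g_1} \sqsubseteq \IWP[C]\cls{f_2}{g_2}$.
\end{corollary}
\begin{proof}
Replacing $f_2$ by $f_1$ where $g_2$ is infinite does not change its class, so we may assume $f_1 \leq f_2$ everywhere.
Then $g_1 \leq g_2$, $f_1^+ \leq f_2^+$, and $f_1^- \geq f_2^-$.
Now apply Theorem~\ref{thm:sound} and monotonicity of $\WP[C]$.
\end{proof}

\subsection{Reasoning about Loops}
\noindent
Let $L = \WHILE{\xi}{C'}$.
The invariant rule of~\cite{kk} is another consequence of Theorem~\ref{thm:sound}.

\begin{corollary}[Loop Invariants]
Let $\IWP[L]\cls{f}{g} = \cls{f'}{g'}$ and $G, I, H_n \in \E$, with $G$ finite everywhere.
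Suppose that $\Phi_g(G) \leq G$, $\Phi_{|f|+f}(I) \leq I$, $H_0 \leq \Phi_{|f|}(\zero)$, and $H_{n+1} \leq \Phi_{|f|}(H_n)$ for all $n$.
Then $g' \leq G$ and $f' \leq I - \sup_n H_n$.
\end{corollary}
\begin{proof}
Induction on $n$ gives $\Phi_g^n(\zero) \leq G$, $\Phi_{|f|+f}^n(\zero) \leq I$, and $H_n \leq \Phi_{|f|}^{n+1}(\zero)$.
So $g' = \WP[L](g) \leq G$ is finite.
Since $|f| + f = 2f^+$ and $|f| = f^+ + f^-$, Theorem~\ref{thm:sound} yields $f' = \WP[L](|f|+f) - \WP[L](|f|) \leq I - \sup_n H_n$.
\end{proof}
\noindent
This implies the bound $\cls{f'}{g'} \sqsubseteq \cls{I - \sup_n H_n}{2G}$ of \cite[Theorem~5]{kk} whenever its right--hand side belongs to $\IE$.

Finally, although $\sqsubseteq$ has no least element, the semantics of a loop is a least fixed point for a different order.
Write $a \preceq b$ if $b = a + c$ for some $c \in \IE$.
This is the natural order of a monoid, as used in~\cite{weighted}.

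\begin{corollary}[Loops as Least Fixed Points]
The relation $\preceq$ is a partial order on $\IE$ with least element $\Zero$, and $\IWP[L](a)$ is the $\preceq$--least fixed point of $F_a$.
\end{corollary}
\begin{proof}
We have
\begin{align*}
  \cls{f_1}{g_1} \preceq \cls{f_2}{g_2} \quad\text{iff}\quad g_1 + |f_2 - f_1| \leq g_2~.
\end{align*}
Necessity is immediate.
For sufficiency, take $c = \cls{f_2 - f_1}{g_2 - g_1}$, reading its witness as $\infty$ where $g_2$ is infinite.
Thus the preorder $\preceq$ is antisymmetric, $\Zero$ is least, and $a_n \preceq b$ for all $n$ implies $\lim_n a_n \preceq b$ for convergent $(a_n)$.

The maps $a \mapsto \IWP[L](a)$ and $a \mapsto F_a(\IWP[L](a))$ are both additive.
By \eqref{eq:embed} they agree on every $\iota_s(h)$, because $\WP[L](h)$ is a fixed point of $\Phi_h$.
By \eqref{eq:split} they agree everywhere, so $\IWP[L](a)$ is a fixed point of $F_a$.
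Moreover, $F_a$ is $\preceq$--monotonic, as $F_a(X+Y) = F_a(X) + F_{\Zero}(Y)$.
Every fixed point therefore lies above all $F_a^n(\Zero)$, and hence above their limit.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}
\noindent
We have proved that the mixed--sign semantics of Kaminski and Katoen is well--defined, for arbitrarily nested loops and without assumptions on termination or integrability.
The proof combines the comparison test for real series with one structural induction, whose hypothesis is additivity.
The same property reduces soundness to the non--negative case, from which monotonicity, the invariant rule, and a least fixed point characterization of loops follow.

\end{document}
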